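\documentclass[leqno,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ch}{\mathrm{ch}}

\newtheoremstyle{citing}{}{}{\itshape}{}{\bfseries}{\textbf{.}}{.5em}{\thmnote{#3}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
{\theoremstyle{citing}\newtheorem*{custom}{}}

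\begin{document}

\title[Hilbert schemes of homogeneous varieties]{Connectedness of Hilbert schemes of rational homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Hartshorne's connectedness theorem and Macaulay's theorem on Hilbert functions from projective spaces to quadrics of odd rank, in characteristic zero. We then decide, for every rational homogeneous variety except the five-dimensional adjoint variety of $G_2$, whether all of its Hilbert schemes are connected. This happens exactly for projective spaces, odd-dimensional quadrics, $(\PP^1)^2$, and $(\PP^1)^3$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec intro}

We work over an algebraically closed field $k$ of characteristic zero. Consider a semisimple group $G$, a parabolic subgroup $P\subset G$, and the rational homogeneous variety $Y=G/P$. For a class $\beta\in K_0(Y)$, we write $\Hilb_\beta(Y)$ for the Hilbert scheme of the subschemes $Z\subset Y$ with $[\OO_Z]=\beta$. On a product of projective spaces, fixing $\beta$ amounts to fixing the multigraded Hilbert polynomial; in general, it fixes both the Hilbert polynomial and the homology class. We say that $Y$ has \emph{property (C)} if every non-empty $\Hilb_\beta(Y)$ is connected.

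Hartshorne \cite{Ha} proved that $\PP^n$ has property (C), and this is one of the few statements known to hold for all Hilbert schemes of $\PP^n$. It is closely tied to Macaulay's theorem \cite{Ma}, by which every homogeneous ideal of a polynomial ring has the Hilbert function of a lexicographic ideal; see the proofs by Pardue \cite{Pa} and by Peeva and Stillman \cite{PS}. Both theorems have analogues over Clements--Lindstr\"om rings \cite{MP} and over Veronese rings \cite{GHP,GMP}. These rings are monomial or toric, and the proofs rely on this. Surfaces are covered by the work of Fogarty \cite{Fo}.

In the opposite direction, Santos \cite{Sa} found disconnected toric Hilbert schemes. Among homogeneous varieties, disconnected Hilbert schemes were found by Seong \cite{Se} on Grassmannians, and recently by Jeon \cite{J1,J2} on orthogonal Grassmannians and on $E_6/P_6$. For products of projective spaces, whose Hilbert schemes were studied by Maclagan and Smith \cite{MS}, the question remained open until Cid-Ruiz \cite{CR} gave counterexamples on $\PP^2\times\PP^1$. To our knowledge, no homogeneous variety of dimension at least three other than $\PP^n$ was known to have property (C).

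In this article we show that there are infinitely many such varieties, and we classify them up to a single case. The positive examples come mainly from the following result, which is new from rank five on, where the quadric is no longer toric.

\begin{custom}[Theorem \ref{thm quadric} and Corollary \ref{cor quadric}]
Let $R$ be the homogeneous coordinate ring of a quadric $Q$ of odd rank at least three. Every homogeneous ideal of $R$ has the Hilbert function of a lexicographic ideal, and the Hilbert scheme of the ideals with this Hilbert function is connected. In particular, the Hilbert scheme of the subschemes of $Q$ with a given Hilbert polynomial is connected.
\end{custom}

Let $G_2/P_2\subset\PP^{13}$ denote the adjoint variety of $G_2$, which has dimension five.

\begin{custom}[Theorem \ref{thm main}]
Let $Y$ be a rational homogeneous variety not isomorphic to $G_2/P_2$. Then $Y$ has property (C) if and only if it is a projective space, a quadric of odd dimension, $(\PP^1)^2$, or $(\PP^1)^3$.
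\end{custom}

In particular, this settles the question for all products of projective spaces. We do not know whether $G_2/P_2$ has property (C); see Remark \ref{rmk G2}.

Here is the idea of the proofs. On $\PP^n$ one starts from the fact that Borel fixed ideals are monomial. This fails on a quadric, whose automorphism group is too small, so we make up for the missing automorphisms as follows:

\begin{enumerate}
\item In each connected component, choose an ideal which cannot be moved by any family of triangular \emph{linear} maps of $R$, whether or not they respect the product.
\item Write $R=S\oplus yS$ with $S$ a polynomial ring, and use a family of maps which are not ring automorphisms to show that this ideal has an extra stability property.
\item Deduce that a Borel subgroup of the full linear group of $S$ can be applied to the ideal, which is therefore monomial.
\item Use a shift operator on monomials to show that it is lexicographic.
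\end{enumerate}

The use of triangular moves towards the lexicographic ideal goes back to \cite{Ha,Pa,PS}; Step (2) is the new ingredient. For the negative results, we show that hypersurface sections of high degree of a Schubert variety and of its deformations form an open and closed subset of the Hilbert scheme, even after components of codimension two or more are added to them. It then remains to find one more subscheme with the same class. The hypersurfaces in linear subspaces used by Seong and Jeon are the model for this construction.

Section \ref{sec prelim} collects some general facts. The quadrics are treated in section \ref{sec quadric}, and $(\PP^1)^3$ in section \ref{sec P13}. In section \ref{sec criterion} we prove a criterion for disconnectedness, and in section \ref{sec classification} we complete the classification.

\section{Some preliminaries}\label{sec prelim}

We fix a Borel subgroup $B\subset P$, and we refer to \cite{Br2} for the geometry of $Y$. The classes of the structure sheaves of the Schubert varieties form a basis of $K_0(Y)$. Let $F_s\subset K_0(Y)$ be the subgroup generated by the sheaves of dimension at most $s$. The quotient $F_s/F_{s-1}$ is the Chow group $A_s(Y)$, with the basis given by the Schubert varieties of dimension $s$. We call an element of $A_s(Y)$ \emph{effective} if its coefficients in this basis are non-negative. The class $[\OO_Z]$ is locally constant in flat families, so $\Hilb_\beta(Y)$ is a projective scheme.

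We denote by $I_Z$ the ideal of a subscheme $Z$, and we call $Z$ \emph{pure} if all its associated points have the same dimension. To check that a closed subset of a Hilbert scheme is open, we use families over $A=k[\![t]\!]$, whose fraction field is denoted by $K$.

\subsection{Generalities on Hilbert schemes}

The first lemma is the standard argument for Hilbert schemes of points; compare \cite{Fo}.

\begin{lemma}\label{lem points}
Let $\CC\subset\Hilb_\beta(Y)$ be closed and connected, with $\beta\neq[\OO_Y]$. For $n\geq0$, let $\CC^{+n}$ be the set of the subschemes $W$ containing some $Z\in\CC$ with $I_Z/I_W$ of length $n$. Then $\CC^{+n}$ is closed and connected.
\end{lemma}

\begin{proof}
We use induction on $n$. Let $\II$ be the universal ideal on $\CC^{+n}\times Y$. The morphism $\PP(\II)\to\CC^{+n}\times Y$ is proper and its fibers are non-empty projective spaces, so $\PP(\II)$ is connected. A point of $\PP(\II)$ is a quotient of length one of an ideal $I_W$. Taking kernels gives a morphism to the Hilbert scheme with image $\CC^{+(n+1)}$.
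\end{proof}

\begin{lemma}\label{lem pullback}
Let $\pi:G/P\to G/P'$ be the projection, where $P\subset P'$. If $G/P$ has property (C), then so has $G/P'$.
\end{lemma}

\begin{proof}
The morphism $\Hilb_\beta(G/P')\to\Hilb_{\pi^*\beta}(G/P)$, $Z\mapsto\pi^{-1}(Z)$, is injective and has closed image. It is enough to see that the image is open. Let $\II$ be the ideal of a flat family over $A$ with $\II/t\II=\pi^*I_Z$. Since $\pi$ is flat and $R\pi_*\OO=\OO$, we have $R\pi_*\pi^*I_Z=I_Z$. By Nakayama's lemma $R^1\pi_*\II=0$, and thus $\mathcal{J}:=\pi_*\II$ satisfies $\mathcal{J}/t\mathcal{J}=I_Z$. Hence $\mathcal{J}$ defines a flat family, and $\pi^*\mathcal{J}=\II$, again by Nakayama's lemma.
\end{proof}

\subsection{Schubert varieties and Borel fixed points}

The next lemma is a simple case of Brion's results on multiplicity-free subvarieties \cite{Br1}.

\begin{lemma}\label{lem schubert}
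Let $X\subset Y$ be a Schubert variety of positive dimension, and let $L$ be an ample line bundle on $Y$. Every subscheme of $Y$ with class $[\OO_X]$ is integral, and arithmetically Cohen--Macaulay in the embedding given by $L$.
\end{lemma}

\begin{proof}
The closure of the $B$-orbit of such a subscheme in the Hilbert scheme contains a $B$-fixed point $X_0$. The components of $X_0$ are Schubert varieties and its cycle class is $[X]$, so $X\subset X_0$. Comparing Hilbert polynomials gives $X_0=X$. Now $X$ has both properties by \cite{Ra}, and they are open and $B$-invariant.
\end{proof}

\begin{lemma}\label{lem match}
Let $Z,Z'\subsetneq Y$ be subschemes of dimension $r\geq1$. Assume that $[\OO_Z]-[\OO_{Z'}]$ lies in $F_{r-1}$ and that its image in $A_{r-1}(Y)$ is effective. Then there are subschemes $W\supset Z$ and $W'\supset Z'$ with $[\OO_W]=[\OO_{W'}]$ such that $I_Z/I_W$ has dimension at most $r-2$ and $I_{Z'}/I_{W'}$ has dimension at most $r-1$.
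\end{lemma}

\begin{proof}
Taking the union with a general translate $V$ of a Schubert variety of dimension $s<r$ changes the class of a subscheme by $[\OO_V]$ modulo $F_{s-1}$. By enlarging $Z'$ in this way, we bring the difference of the classes into $F_{r-2}$. Then, for $s=r-2,\ldots,0$, we write its image in $A_s(Y)$ as a difference of effective classes, and we enlarge both subschemes accordingly.
\end{proof}

\section{Quadrics of odd rank}\label{sec quadric}

\subsection{Setting and main result}

Let $n\geq m\geq1$. We order variables by
\[
z_1>\cdots>z_m>y>x_1>\cdots>x_n,
\]
and we put
\[
S:=k[z_1,\ldots,z_m,x_1,\ldots,x_n],\qquad p:=\sum_{i=1}^m z_ix_{m+1-i},\qquad R:=S[y]/(y^2-p).
\]
Thus $R=S\oplus yS$. Every quadric $Q$ of odd rank at least three has a coordinate ring of this form, and $Q$ is smooth if and only if $n=m$. Let $\zz\subset S$ be the ideal $(z_1,\ldots,z_m)$, which contains $p$.

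A monomial is \emph{standard} if it is not divisible by $y^2$. The standard monomials form a basis of $R$, and we order those of a given degree lexicographically. A homogeneous ideal is \emph{lexicographic} if each of its graded pieces is spanned by the largest standard monomials of that degree. For a function $h:\NN\to\NN$, we denote by $\Hilb^h(R)$ the Hilbert scheme of Haiman and Sturmfels \cite{HS}, which parametrizes the homogeneous ideals $I$ such that $R/I$ has Hilbert function $h$.

\begin{theorem}\label{thm quadric}
Every connected component of $\Hilb^h(R)$ contains a lexicographic ideal. Hence, if $\Hilb^h(R)$ is non-empty, then it is connected and contains a unique lexicographic ideal.
\end{theorem}

By \cite[Lemma 4.1]{HS}, each Grothendieck Hilbert scheme of $Q$ is of the form $\Hilb^h(R)$. We thus obtain:

\begin{corollary}\label{cor quadric}
The Hilbert scheme of the subschemes of $Q$ with a given Hilbert polynomial is connected. In particular, smooth quadrics of odd dimension have property (C).
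\end{corollary}

By \cite[Proposition 3.2 and Theorem 3.6]{HS}, the map $I\mapsto I+R_{>d_0}$ identifies $\Hilb^h(R)$ with the Hilbert scheme of the truncated function, for all large $d_0$. We may therefore assume that $h(d)=0$ for $d>d_0$. Then $\HH:=\Hilb^h(R)$ is a closed subscheme of the product of the Grassmannians of $R_0,\ldots,R_{d_0}$.

\subsection{Extremal ideals}

A degree preserving $k$-linear map $\Theta:R\to R$ is \emph{triangular} if it sends each standard monomial to a non-zero multiple of itself plus a combination of larger standard monomials.

\begin{definition}
An ideal $I\in\HH$ is \emph{extremal} if its connected component contains only finitely many ideals of the form $\Theta(I)$ with $\Theta$ triangular.
\end{definition}

\begin{lemma}\label{lem extremal}
Every connected component $\CC$ of $\HH$ contains an extremal ideal.
\end{lemma}

\begin{proof}
The orbits of the triangular maps on the product of Grassmannians are the products of Schubert cells, and they are affine. Among the orbits meeting $\CC$, choose an orbit $O$ of minimal dimension. Then $\CC\cap O=\CC\cap\overline{O}$ is projective and affine, hence finite.
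\end{proof}

For the rest of this section, $I$ is an extremal ideal. We will only use the following consequence of the definition:

\begin{itemize}
\item[$(\ast)$] If $(\Theta_s)$ is a connected algebraic family of triangular maps containing the identity, and if every $\Theta_s(I)$ is an ideal, then $\Theta_s(I)=I$ for all $s$.
\end{itemize}

\subsection{Extremal ideals are monomial}

\begin{proposition}\label{prop monomial}
The ideal $I$ is spanned by a set $M$ of standard monomials. If a standard monomial is obtained from an element of $M$ by replacing some of its factors by larger variables, then it belongs to $M$.
\end{proposition}

\begin{proof}
The automorphisms $(z,y,x)\mapsto(s^2z,sy,x)$ of $R$, for $s\in k^*$, fix $I$ by $(\ast)$. Taking $s=-1$ gives
\[
I=I_0\oplus yI_1,
\]
where $I_0\subset I_1$ are ideals of $S$ with $pI_1\subset I_0$.

We claim that
\begin{equation}\label{eq key}
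\zz I_1\subset I_0.
\end{equation}
Fix $i$, and for $s\in k$ put $w:=sz_i$. Let $g_s$ be the automorphism of $S$ which sends $x_{m+1-i}$ to $x_{m+1-i}-s^2z_i$ and fixes the other variables, so that $g_s(p)=p-w^2$. The map
\[
\Theta_s(f_0+yf_1):=g_s(f_0)+(y+w)g_s(f_1)\qquad(f_0,f_1\in S)
\]
is triangular, and $\Theta_s(I)$ is an $S$-module. It is also stable under multiplication by $y$, because for $f_0\in I_0$ and $f_1\in I_1$ we have
\begin{align*}
y\cdot g_s(f_0)&=(y+w)g_s(f_0)-wg_s(f_0),\\
y\cdot(y+w)g_s(f_1)&=w(y+w)g_s(f_1)+g_s(pf_1).
\end{align*}
Hence $\Theta_s(I)=I$ by $(\ast)$. Taking the two components of $(y+z_i)g_1(f_1)\in I$, we find $g_1(I_1)=I_1$ and $z_ig_1(I_1)\subset I_0$. This proves \eqref{eq key}.

Now let $g$ be any linear automorphism of $S$ which sends each variable to a multiple of itself plus a combination of larger variables. Then $g(\zz)=\zz$, so \eqref{eq key} gives
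\[
p\,g(I_1)\subset\zz\,g(I_1)\subset g(I_0).
\]
Thus $g(I_0)\oplus y\,g(I_1)$ is an ideal of $R$, and it equals $I$ by $(\ast)$. So $I_0$ and $I_1$ are Borel fixed ideals of the polynomial ring $S$. In characteristic zero, such ideals are spanned by monomials and stable under replacing a variable by a larger one \cite[Theorem 15.23]{Ei}.

The replacement of $y$ by $z_i$ is covered by \eqref{eq key}. For the replacement of $x_j$ by $y$, consider the derivation $\delta=2y\,\partial/\partial x_j+(\partial p/\partial x_j)\,\partial/\partial y$ of $R$. The automorphisms $\exp(s\delta)$ are triangular, so $\delta(I)\subset I$, and therefore $\partial I_0/\partial x_j\subset I_1$. Finally, several replacements can be made one at a time within the standard monomials, by replacing the factor $y$ first.
\end{proof}

\subsection{Proof of the main result}

By Lemma \ref{lem extremal}, it remains to show that $I$ is lexicographic. Call a pair $(\gamma,\lambda)$ of standard monomials of the same degree \emph{bad} if $\gamma\in M$, $\lambda\notin M$, and $\lambda>\gamma$. There are finitely many bad pairs, and we suppose for a contradiction that there is one.

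For any pair with $\lambda>\gamma$, consider the Laurent monomial $\omega=\lambda/\gamma$. Let $v$ be the largest variable occurring in $\omega$, let $c>0$ be its exponent, and let $r$ be the degree of the denominator of $\omega$, not counting $x_n$. We choose a bad pair which is best for the following criteria, taken in this order:
\begin{enumerate}
\item[(a)] $v$ is as large as possible;
\item[(b)] $c$ is as large as possible;
\item[(c)] $r$ is as small as possible; and
\item[(d)] $y$ divides the denominator of $\omega$, if this is possible.
\end{enumerate}
Thus a standard monomial belongs to $M$ as soon as its ratio to some element of $M$ of the same degree is strictly better than $\omega$.

In $\lambda$, replace by $x_n$ all the factors of the numerator of $\omega$ other than $v$. The new pair is still bad by Proposition \ref{prop monomial}, and it is equally good for (a)--(d). Hence we may assume that
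\[
\omega=\frac{v^cx_n^b}{\mu},
\]
where the monomial $\mu$ involves only variables $u$ with $v>u>x_n$. If $b\leq0$, then $\lambda$ is obtained from $\gamma$ by replacing smaller variables by $v$, which contradicts Proposition \ref{prop monomial}. So $b\geq1$.

For a Laurent monomial $a$, let $[a]:R\to R$ be the linear map which sends a standard monomial $f$ to $fa$ if $fa$ is a standard monomial, and to $0$ otherwise. Multiplication by a variable $u\neq y$ is $[u]$, and multiplication by $y$ is
\[
[y]+\sum_{i=1}^m[x_{m+1-i}]\,[z_i/y].
\]
Let $\mathcal{A}$ be the set consisting of the variables and of the ratios $z_i/y$. A subspace of $R$ stable under $[a]$ for all $a\in\mathcal{A}$ is thus an ideal. The ideal $I$ has this stability by \eqref{eq key}. Put $\theta:=[\omega]$.

\begin{lemma}\label{lem commutator}
Let $f\in M$, let $a\in\mathcal{A}$, and let $g:=(\theta[a]-[a]\theta)(f)$. Then $\theta^j(g)\in I$ for all $j\geq0$.
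\end{lemma}

\begin{proof}
We may assume that $\theta^j(g)\neq0$. Then $\theta^j(g)=\pm f'$, where $f':=fa\omega^{j+1}$ is a standard monomial. Moreover, $fa\omega$ is a standard monomial, and exactly one of $fa$ and $f\omega$ is a standard monomial.

Suppose first that $a$ is a variable. As $b\geq1$, the monomial $f'$ is divisible by $x_n$, and it is enough to show that $f'/x_n\in M$. The ratio of $f'/x_n$ to $f$ is $a\omega^{j+1}/x_n$. If $j\geq1$, this is better than $\omega$ by (a) or (b). Let $j=0$. If $f\omega$ is not a standard monomial, then it has a negative exponent at $a$, so $a$ divides $\mu$. If $fa$ is not standard, then $a=y$ divides $f$, and again $a$ divides $\mu$ because $fa\omega$ is standard. In both cases $a\omega/x_n$ is better than $\omega$ by (c).

Suppose now that $a=z_i/y$. The ratio of $f'$ to $f$ is $a\omega^{j+1}$, which is better than $\omega$ by (a) or (b) if $j\geq1$. Let $j=0$. If $v=y$, then $a\omega$ is better by (a). If $v\neq y$, then $y$ does not occur in the numerator of $\omega$. As $fa\omega$ is a standard monomial, $y$ divides $f$ and does not divide $\mu$. So $fa$ is a standard monomial and $f\omega$ is not, which forces $z_i$ to divide $\mu$. Then $a\omega$ has the same invariants $v,c,r$ as $\omega$, and it is better by (d).
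\end{proof}

For $s\in k$, the map $\Theta_s:=1+s\theta$ is triangular. With the notation of Lemma \ref{lem commutator}, and as $\theta$ is nilpotent in each degree, we have
\[
[a]\Theta_s(f)=\Theta_s([a]f)-sg=\Theta_s\Big([a]f-s\sum_{j\geq0}(-s)^j\theta^j(g)\Big)\in\Theta_s(I).
\]
Hence $\Theta_s(I)$ is an ideal, and it equals $I$ by $(\ast)$. It follows that $\lambda=\theta(\gamma)\in I$, a contradiction. This proves Theorem \ref{thm quadric}. \qed

\section{The case of \texorpdfstring{$(\PP^1)^3$}{(P1)3}}\label{sec P13}

\begin{theorem}\label{thm P13}
The varieties $(\PP^1)^2$ and $(\PP^1)^3$ have property (C).
\end{theorem}

\subsection{Reduction to Cohen--Macaulay curves}

If $Z\neq Y$, then $I_Z=\OO(-D)\otimes I_{Z'}$, where $D$ is an effective divisor and $Z'$ has codimension at least two. The class $\beta$ of $Z$ determines the linear system $|D|$ and the class $\beta'$ of $Z'$, and $\Hilb_\beta(Y)$ is the image of $|D|\times\Hilb_{\beta'}(Y)$. So we only need to consider subschemes of codimension at least two. Finite subschemes are covered by Lemma \ref{lem points}, and this settles $(\PP^1)^2$.

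Let now $Y=(\PP^1)^3$, with affine coordinates $x,y,z$ centered at the $B$-fixed point. Consider the subschemes of dimension one whose cycle is equivalent to $a,b,c$ times the $x$-axis, the $y$-axis, and the $z$-axis respectively. We may assume that $a\geq b\geq c$. Let $Z_0$ be the closure of the curve with ideal
\[
(y^a,z)\cap(x^b,z)\cap(x^c,y).
\]

Let $\CC$ be a connected component of $\Hilb_\beta(Y)$. Choose $W\in\CC$ for which the length $n$ of the largest finite length subsheaf of $\OO_W$ is maximal. Let $Z\subset W$ be the largest pure subcurve, and let $\CC_0$ be the connected component of the Hilbert scheme containing $Z$. Then $\CC_0^{+n}\subset\CC$ by Lemma \ref{lem points}, so all members of $\CC_0$ are pure by the maximality of $n$. We will show that $Z_0\in\CC_0$. Then $n$ is determined by $\beta$, and $\CC$ contains the non-empty set $\{Z_0\}^{+n}$, so there is only one component $\CC$.

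\subsection{Proof of the main result}

The component $\CC_0$ contains a $B$-fixed curve. Such a curve is the union of three \emph{legs}, supported on the three axes and defined by monomial ideals in the two transverse variables. The \emph{thickness} of a leg in a transverse direction $u$ is the least $i$ such that $u^i$ lies in its ideal.

\begin{lemma}\label{lem move}
Let $Z\in\CC_0$ be a union of three monomial legs. Assume that, in the direction $x$, the $y$-leg is at least as thick as the $z$-leg. Then the curve obtained by replacing the $x$-leg by the leg with ideal $(y^a,z)$ belongs to $\CC_0$. The same holds after any permutation of the axes and of their degrees.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of the pairs $(j,l)$ such that $y^jz^l$ is not in the ideal of the $x$-leg. For any pair $(j,l)$, let $t(j,l)$ be the least $i$ such that $x^iy^jz^l$ lies in the ideals of the two other legs. If $\tau$ is the thickness of the $y$-leg in the direction $x$, then the hypothesis gives $t(j,l)\leq\tau$ and $t(j,0)=\tau$ for all $j,l$.

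Suppose that $\Lambda$ is not contained in the row $l=0$. Choose a corner $(j,l)$ of $\Lambda$ with $l\geq1$, and put $t:=t(j,l)$. Let $I_1$ be the ideal of the curve obtained by removing this corner, and let $I_2$ be the ideal of the curve obtained by moving it to the end of the row $l=0$. The $x$-axis $\ell$ has trivial normal bundle, so
\[
I_1/I_Z\cong\OO_\ell(-t),\qquad I_1/I_2\cong\OO_\ell(-\tau),\qquad I_1/(I_Z\cap I_2)\cong\OO_\ell(-t)\oplus\OO_\ell(-\tau).
\]
For $[s:s']\in\PP^1$, the map $(sx^{\tau-t},s')$ embeds $\OO_\ell(-\tau)$ in this direct sum. The preimages in $I_1$ of these subsheaves define a flat family over $\PP^1$. It joins $I_Z$ to an ideal of colength $\tau-t$ in $I_2$. Since all members of $\CC_0$ are pure, we have $\tau=t$, and $I_2$ defines a member of $\CC_0$. Repeating this step proves the lemma.
\end{proof}

Applying Lemma \ref{lem move} to each leg in turn, we may assume that each leg lies in a coordinate plane. A leg of degree $d$ then has thickness $d$ within its plane, and thickness $\min(d,1)$ in the other direction.

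We first bring the $y$-leg into the $xy$-plane. Lemma \ref{lem move} allows this if the $x$-leg lies in the $xy$-plane, or if the $z$-leg lies in the $xz$-plane. In the only remaining case, the $y$-leg and the $z$-leg both lie in the $yz$-plane. As $\min(b,1)\geq\min(c,1)$, we can then move the $x$-leg into the $xy$-plane beforehand.

Once the $y$-leg lies in the $xy$-plane, we can move the $x$-leg there too, because $b\geq c$. Finally, we can move the $z$-leg into the $xz$-plane, because $\min(a,1)\geq\min(b,1)$. The resulting curve is $Z_0$, and Theorem \ref{thm P13} is proved. \qed

\section{A criterion for disconnectedness}\label{sec criterion}

\subsection{Setting and main result}

We consider two kinds of subsets $\Sigma$ of the Hilbert scheme of $Y$. In both cases, $N$ is a sufficiently large integer.

\begin{enumerate}
\item[(A)] Let $X$ be a Schubert variety of dimension at least two, and let $L$ be an ample line bundle on $Y$. Then $\Sigma=\Sigma(X,L,N)$ consists of the divisors in the linear systems $|L^N|_{X'}|$, where $X'$ runs through the subschemes with class $[\OO_X]$.
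\item[(B)] Let $Y=G/B$ with $G$ of type $B_2$ or $G_2$. Let $L_1$ and $L_2$ be the line bundles of the fundamental weights attached to the short and to the long simple root respectively. Then $\Sigma$ consists of the intersections of a divisor in $|L_1^N|$ with a divisor in $|L_2|$.
\end{enumerate}

In situation (A), each $X'$ is integral and Cohen--Macaulay by Lemma \ref{lem schubert}, and $\Sigma$ is the image of a projective bundle over $\Hilb_{[\OO_X]}(Y)$. In situation (B), the effective line bundles are the $L_1^i\otimes L_2^j$ with $i,j\geq0$. So a divisor in $|L_2|$ is integral, and is not contained in any divisor in $|L_1^N|$. Thus, in both situations, $\Sigma$ is closed, and its members are Cohen--Macaulay, of the same class, and of pure dimension $r\geq1$.

\begin{proposition}\label{prop criterion}
Let $Z\in\Sigma$, and let $Z'\notin\Sigma$ be a pure subscheme of dimension $r$. Assume that $[\OO_Z]-[\OO_{Z'}]$ lies in $F_{r-1}$ and that its image in $A_{r-1}(Y)$ is effective. Then $Y$ does not have property (C).
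\end{proposition}

\subsection{An open and closed subset}

Fix a class $\beta$ which is congruent modulo $F_{r-2}$ to the class of the members of $\Sigma$, and let
\[
\UU:=\{W\in\Hilb_\beta(Y)\mid W\text{ contains a member of }\Sigma\}.
\]
This subset is closed. If $W\in\UU$ contains $Z\in\Sigma$, then $I_Z/I_W$ has dimension at most $r-2$, so $Z$ is the largest pure $r$-dimensional subscheme of $W$.

\begin{lemma}\label{lem semicont}
Consider a family over $A$ in $\Hilb_\beta(Y)$ whose special fiber $W_0$ contains $Z\in\Sigma$. Let $Z_K$ be the largest pure $r$-dimensional subscheme of its generic fiber. Then the flat limit of $Z_K$ contains $Z$, and
\[
h^0(Z_K,M)\leq h^0(Z,M)
\]
for every line bundle $M$ on $Y$.
\end{lemma}

\begin{proof}
Let $\mathcal{Z}$ be the closure of $Z_K$ over $A$. Its special fiber is contained in $W_0$ and agrees with $W_0$ at the generic points of dimension $r$. Since $Z$ is pure, this special fiber contains $Z$. It therefore equals $Z$ outside the support $T$ of $I_Z/I_{W_0}$, and $\dim T\leq r-2$.

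The scheme $\mathcal{Z}$ is pure of dimension $r+1$, so the direct image of $\OO_{\mathcal{Z}\setminus T}$ on $\mathcal{Z}$ is coherent by \cite[Corollaire 5.11.4]{EGA}. Hence $E:=H^0(\mathcal{Z}\setminus T,M)$ is a finite free $A$-module, and its rank is $h^0(Z_K,M)$. The quotient $E/tE$ embeds in $H^0(Z\setminus T,M)$. This space equals $H^0(Z,M)$, because $Z$ is Cohen--Macaulay and $T$ has codimension at least two in $Z$.
\end{proof}

\begin{lemma}\label{lem open}
The subset $\UU$ is open.
\end{lemma}

\begin{proof}
With the notation of Lemma \ref{lem semicont}, we have to show that $Z_K$ is a $K$-point of $\Sigma$.

\emph{Situation (A).} Let $\mathcal{P}:=\Sym\,H^0(Y,L)$. Choose $e$ such that the homogeneous ideal of $Y$ is generated in degrees at most $e$, and such that the homogeneous ideal of every $X'$ has its generators and first syzygies in degrees at most $e$. We take $N>e$. By Lemma \ref{lem schubert}, the scheme $Z$ is arithmetically Cohen--Macaulay, with homogeneous ideal $I_{X'}+(f)$ for some $X'$ and some $f$ of degree $N$.

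Let $J\subset\mathcal{P}\otimes A$ be the intersection of $\mathcal{P}\otimes A$ with the homogeneous ideal of $Z_K$. The quotient by $J$ is flat over $A$, and the reduction $\overline{J}$ of $J$ modulo $t$ is contained in $I_{X'}+(f)$. By Lemma \ref{lem semicont},
\[
\dim(\mathcal{P}/\overline{J})_i\leq h^0(Z_K,L^i)\leq h^0(Z,L^i)=\dim\big(\mathcal{P}/(I_{X'}+(f))\big)_i
\]
for all $i$. Hence $\overline{J}=I_{X'}+(f)$. The generators of $I_{X'}$ and the element $f$ lift to generators of $J$, and their syzygies lift by flatness. The generating syzygies of $I_{X'}$ have degree less than $N$, so their lifts do not involve the lift of $f$. Thus the elements of $J$ of degree at most $e$ define a flat deformation of $X'$ inside $Y$, and $Z_K$ is cut out on its generic fiber by the lift of $f$.

\emph{Situation (B).} The line bundle $L_1$ is the pullback of an ample line bundle under a $\PP^1$-bundle $Y\to G/P_1$ with $\dim G/P_1\geq3$, and $L_2$ has degree one on the fibers. Therefore $L_1^i\otimes L_2^{-1}$ has no cohomology for any $i$. By Serre duality and Serre vanishing on $G/P_1$, we also have
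\[
H^1(Y,L_1^{-N}\otimes L_2)=0\qquad\text{and}\qquad H^2(Y,L_1^{-N})=0
\]
for large $N$. The Koszul resolution of $I_Z$ now gives $H^1(I_Z\otimes M)=0$ for $M=L_2$ and for $M=L_1^N$. For these two line bundles, Lemma \ref{lem semicont} yields
\[
h^0(I_{Z_K}\otimes M)\geq h^0(Y,M)-h^0(Z,M)=h^0(I_Z\otimes M)\geq1.
\]
So $Z_K$ is contained in a $K$-point of $\Sigma$. Both schemes are pure of the same dimension and degree, so they are equal.
\end{proof}

\subsection{Proof of the main result}

Let $W\supset Z$ and $W'\supset Z'$ be given by Lemma \ref{lem match}, and let $\beta$ be their common class. Then $W\in\UU$. The largest pure $r$-dimensional subscheme of $W'$ is $Z'$, which is not in $\Sigma$, so $W'\notin\UU$. As $\UU$ is open and closed, $\Hilb_\beta(Y)$ is disconnected. This proves Proposition \ref{prop criterion}. \qed

\section{The classification}\label{sec classification}

\begin{theorem}\label{thm main}
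Let $Y$ be a rational homogeneous variety not isomorphic to $G_2/P_2$. Then $Y$ has property (C) if and only if it is a projective space, a quadric of odd dimension, $(\PP^1)^2$, or $(\PP^1)^3$.
\end{theorem}

We may assume that $P$ contains no simple factor of $G$. We call a simple root \emph{marked} if it is not a root of the Levi subgroup of $P$. Each marked root $\alpha$ gives a Schubert line $\ell_\alpha$, and the number of marked roots is the Picard number of $Y$.

\subsection{Case of Picard number one}

\begin{proposition}\label{prop rank one}
If $Y$ has Picard number one and some Betti number of $Y$ is at least two, then $Y$ does not have property (C).
\end{proposition}

\begin{proof}
There is an integer $r\geq1$ such that $Y$ has a single Schubert variety $X_s$ in each dimension $s\leq r$, and two distinct Schubert varieties $X,X'$ of dimension $r+1$. Let $L$ be ample, and write $c_1(L)\cdot[X]=c[X_r]$ and $c_1(L)\cdot[X']=c'[X_r]$. For large $N$, choose
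\[
Z\in\Sigma(X,L,c'N)\qquad\text{and}\qquad Z'\in\Sigma(X',L,cN),
\]
with $Z\subset X$ and $Z'\subset X'$. These subschemes have the same cycle class, so $[\OO_Z]-[\OO_{Z'}]$ lies in $F_{r-1}$. Its image in $A_{r-1}(Y)$ is a multiple of $[X_{r-1}]$. After exchanging the roles of $X$ and $X'$ if necessary, this multiple is non-negative.

Suppose that $Z'$ is contained in a subscheme $X''$ with class $[\OO_X]$. The equations of $X''$ have degree less than $cN$, so they vanish on $X'$. As $X''$ is integral, we get $X'=X''$, which contradicts $[X]\neq[X']$. Hence $Z'\notin\Sigma(X,L,c'N)$, and Proposition \ref{prop criterion} applies.
\end{proof}

\subsection{Case of partial flag varieties of higher Picard number}

\begin{proposition}\label{prop higher rank}
If $Y$ has Picard number at least two and $P\neq B$, then $Y$ does not have property (C).
\end{proposition}

\begin{proof}
There is a marked root $\alpha$ adjacent to an unmarked root $\gamma$, and there is another marked root $\alpha'$. In particular $\dim Y\geq3$. Put
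\[
c:=-\langle\alpha,\gamma^\vee\rangle\in\{1,2,3\}\qquad\text{and}\qquad e:=-\langle\alpha,\alpha'^\vee\rangle\geq0.
\]
Let $L$ be an ample line bundle of degree $1$ on $\ell_\alpha$ and of degree $7$ on $\ell_{\alpha'}$. Let $X$ and $X'$ be the Schubert surfaces of $s_{\alpha'}s_\alpha$ and $s_\gamma s_\alpha$ respectively. By the Chevalley formula,
\[
c_1(L)\cdot[X]=[\ell_{\alpha'}]+(7+e)[\ell_\alpha]\qquad\text{and}\qquad c_1(L)\cdot[X']=c[\ell_\alpha].
\]
Thus $X$ has degree $14+e$ and $X'$ has degree $c$.

Let $Z\in\Sigma(X,L,cN)$. Let $Z'$ be the union of a member of $\Sigma(X',L,(7+e)N)$ and of $cN$ general translates of $\ell_{\alpha'}$. This union is disjoint by Kleiman's transversality theorem \cite{Kl}. The curves $Z$ and $Z'$ have the same cycle class, and
\[
\chi(\OO_Z)-\chi(\OO_{Z'})=\frac{c}{2}\big((7+e)^2-c(14+e)\big)N^2+O(N).
\]
The coefficient of $N^2$ is positive, since $(7+e)^2>42+3e$. For large $N$, the difference $[\OO_Z]-[\OO_{Z'}]$ is thus a positive multiple of the class of a point, and Proposition \ref{prop criterion} applies.
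\end{proof}

\subsection{Case of complete flag varieties of rank two}

\begin{proposition}\label{prop rank two}
If $G$ is simple of rank two, then $G/B$ does not have property (C).
\end{proposition}

\begin{proof}
Let $L_1,L_2$ be the fundamental line bundles, and let $D_i:=c_1(L_i)$.

\emph{Types $B_2$ and $G_2$.} We number the $L_i$ as in situation (B). The invariant quadratic form of the Weyl group gives the relation $cD_1^2-cD_1D_2+D_2^2=0$, with $c=2$ and $c=3$ respectively. Let $Z\in\Sigma$, and let $Z'$ be the intersection of a divisor in $|L_1|$ with a divisor in $|L_2^N|$. Both have the cycle class $ND_1D_2$, and
\[
\ch_3(\OO_Z)-\ch_3(\OO_{Z'})=\binom{N}{2}D_1D_2(D_2-D_1)=\frac{1}{c}\binom{N}{2}D_2^3.
\]
This class is effective and non-zero, so Proposition \ref{prop criterion} applies.

\emph{Type $A_2$.} Here $Y\subset\PP^2\times\PP^2$ is the incidence variety. Let $N\geq4$, and put $M:=L_1\otimes L_2$. Let $\beta$ be the class of the intersection of a divisor in $|L_1|$ with a divisor in $|L_2^N|$. It has the cycle class $ND_1D_2$ and the Euler characteristic $\chi_0=-N(N-3)/2$, so it is invariant under the exchange of the two factors.

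Let $\UU\subset\Hilb_\beta(Y)$ be the set of the $Z$ such that $H^0(I_Z\otimes M)$ contains $x\cdot V$, for some non-zero $x\in H^0(L_1)$ and some pencil $V\subset H^0(L_2)$. Define $\UU'$ by exchanging the factors. Both sets are closed and non-empty. We show that they are disjoint and that $\UU$ is open.

Let $Z\in\UU$, with $x$ and $V$ as above. The base locus of $V$ is a fiber $\ell$ of the second projection. The zero locus $X$ of $x$ is the blow-up of $\PP^2$ at a point. With the usual notation, $L_2|_X=\OO(H)$ and $L_1|_X=\OO(H-E)$, and the exceptional curve $E$ has the same class in $Y$ as $\ell$. There is an exact sequence
\[
0\to\OO_{Z_1}\otimes L_1^{-1}\to\OO_Z\to\OO_{Z\cap X}\to0
\]
with $Z_1\subset\ell$. The divisorial part of $Z\cap X$ lies in $|NH|$ if $Z_1$ is finite, and in $|NH-E|$ if $Z_1=\ell$. The divisors in both systems have Euler characteristic $\chi_0$, and $\chi(\OO_\ell(-1))=0$. Hence, either $Z$ is a divisor in $|NH|$, or $Z_1=\ell$ and $Z\cap X$ is a divisor in $|NH-E|$.

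We have $M|_X=\OO(2H-E)$, which has five independent sections. Moreover,
\[
h^1(\OO_X((2-N)H-E))=1,\qquad h^1(\OO_X((2-N)H))=0,\qquad h^0(\OO_\ell)=1.
\]
In both cases we conclude that $h^0(Z,M)\leq6$, and that every element of $H^0(I_Z\otimes M)$ is divisible by $x$. The latter shows that $Z\notin\UU'$.

As $h^0(Y,M)=8$, every $Z'$ in a neighborhood of $Z$ lies on two distinct divisors in $|M|$. The degree $2N$ of $Z'$ exceeds $c_1(M)^3=6$, so these divisors have a common component. Thus $Z'\in\UU\cup\UU'$. Since $\UU'$ is closed and disjoint from $\UU$, the set $\UU$ is open.
\end{proof}

\subsection{Case of \texorpdfstring{$(\PP^1)^4$}{(P1)4}}

\begin{proposition}\label{prop P14}
The variety $(\PP^1)^4$ does not have property (C).
\end{proposition}

\begin{proof}
Let $L_i$ be the pullback of $\OO(1)$ from the $i$-th factor. Given non-zero sections $x_i\in H^0(L_i)$, consider the surfaces $X_1=\{x_3=x_4=0\}$ and $X_2=\{x_1=x_2=0\}$. They meet in a reduced point $o$, and their union is defined by the four products $x_ix_j$ with $i\in\{1,2\}$ and $j\in\{3,4\}$. Let $\Sigma$ be the set of all unions $Z=C_1\cup C_2$, for varying $x_i$, where $C_1\subset X_1$ and $C_2\subset X_2$ are divisors of bidegree $(2,2)$ passing through $o$. These unions form a flat family over a projective base, so $\Sigma$ is a closed subset of some $\Hilb_\beta(Y)$. The class $\beta$ is invariant under the exchange of the second and third factors, but $\Sigma$ is not. It thus suffices to show that $\Sigma$ is open.

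For $Z\in\Sigma$ and $i,j$ as above, the sequence $0\to\OO_Z\to\OO_{C_1}\oplus\OO_{C_2}\to\OO_o\to0$ gives
\[
h^0(Z,L_iL_j)=3,\qquad h^0(I_Z\otimes L_iL_j)=1,\qquad h^0(I_Z\otimes L_1L_2L_j)=h^0(I_Z\otimes L_iL_3L_4)=3.
\]
Let $Z'$ be close to $Z$. By semicontinuity, $H^0(I_{Z'}\otimes L_iL_j)$ is spanned by a single non-zero section $f_{ij}$, and $h^0(I_{Z'}\otimes L_1L_2L_j)\leq3$. Hence there is a relation $u_2f_{1j}=u_1f_{2j}$ with non-zero $u_1\in H^0(L_1)$ and $u_2\in H^0(L_2)$. So $f_{1j}$ and $f_{2j}$ are products of two linear forms, and have the same factor in $H^0(L_j)$. By symmetry, $f_{ij}=x_i'x_j'$ up to scalars, for suitable $x_1',\ldots,x_4'$.

Thus $Z'$ lies in the union $X_1'\cup X_2'$ defined by these sections. By its cycle class, it contains divisors $C_1'\subset X_1'$ and $C_2'\subset X_2'$ of bidegree $(2,2)$, and it differs from $C_1'\cup C_2'$ in finitely many points. We get
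\[
\chi(\OO_{Z'})\geq\chi(\OO_{C_1'\cup C_2'})\geq\chi(\OO_Z).
\]
Both inequalities must be equalities. This means that $Z'=C_1'\cup C_2'$ and that $C_1'$ meets $C_2'$, that is, $Z'\in\Sigma$.
\end{proof}

\subsection{Proof of the main result}

The varieties listed in Theorem \ref{thm main} have property (C) by \cite{Ha}, Corollary \ref{cor quadric}, and Theorem \ref{thm P13}. Conversely, assume that $Y$ has property (C).

If $Y$ has Picard number one, then all its Betti numbers are at most one by Proposition \ref{prop rank one}. It is classical, and can be read off from the degrees of the Weyl groups, that $Y$ is then a projective space, a quadric of odd dimension, or $G_2/P_2$.

If $Y$ has Picard number at least two, then $P=B$ by Proposition \ref{prop higher rank}. Suppose that $G$ has a simple factor of rank at least two. By Proposition \ref{prop rank two}, the rank of $G$ is at least three. Unmarking one simple root of that factor gives a projection from $Y$ onto a variety to which Proposition \ref{prop higher rank} applies, and this contradicts Lemma \ref{lem pullback}. Hence $Y=(\PP^1)^n$, and $n\leq3$ by Proposition \ref{prop P14} and Lemma \ref{lem pullback}. \qed

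\begin{remark}\label{rmk G2}
Neither of our methods decides the case of $G_2/P_2$. This variety has a single Schubert variety in each dimension, so the proof of Proposition \ref{prop rank one} does not apply. On the other hand, we know of no analogue of \eqref{eq key} for its coordinate ring.
\end{remark}

\end{document}
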